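\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cf}{C^\infty_\flat}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Well-posedness and breakdown under intensity-dependent dispersion]
{\bf Well-posedness and finite-time breakdown in optical systems with intensity-dependent dispersion}
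\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the nonlinear Schr\"odinger (NLS) model $i(1-|\psi|^2)\psi_t+\psi_{xx}=0$, the dispersion coefficient is infinite on the background of the black and dark solitons. Pelinovsky and Plum conjectured that the model is locally well-posed and expected the constraint $|\psi|<1$ to be preserved. We prove three results on this problem. First, the model is locally well-posed for smooth compatible data of any size with exponential tails. The decay rates of the tails are not fixed but evolve in time. Second, these solutions are unique, and H\"older stable, among all finite-energy weak solutions satisfying the mass balance and the energy inequality. Third, the constraint is not preserved: a dense set of data, which accumulates at the black soliton in every unweighted Sobolev norm, generates solutions that reach $|\psi|=1$ and become singular in an arbitrarily short time.
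\end{abstract}

\maketitle

\section{Introduction}

Black and dark solitons of nonlinear optics are usually described by the cubic defocusing NLS equation
\begin{equation}\label{cubic}
iu_t+u_{xx}+2(1-|u|^2)u=0,\qquad |u(t,x)|\to1\quad\text{as } |x|\to\infty.
\end{equation}
This equation generates a global flow on its energy space \cite{Gallo,Gerard}. The orbital and asymptotic stability theorems for the black soliton $\varphi(x)=\tanh x$ \cite{BGSS,GS} are statements about this flow.

\subsection{The NLS model with intensity-dependent dispersion}

We study the initial-value problem for
\begin{equation}\label{nls}
i(1-|\psi|^2)\psi_t+\psi_{xx}=0,
\end{equation}
with data in the set
\[
\cF:=\{f\in C(\R):\ |f(x)|<1\ \text{for all } x,\quad |f(x)|\to1\ \text{as } |x|\to\infty\}.
\]
The model was introduced by Pelinovsky and Plum \cite{PP}. It has the black soliton $e^{-2it}\varphi(x)$ and dark solitons $e^{-2it}U_c(x-2ct)$ for all $c\in\R$, where $U_0=\varphi$. Its energy space is
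\[
\Sigma:=\{f\in H^1_{\rm loc}(\R):\ f'\in L^2(\R),\ 1-|f|^2\in L^2(\R)\}\subset L^\infty(\R),
\]
and the distance used in \cite{PP} is given by
\[
\cD(f,g)^2:=\|f'-g'\|_{L^2}^2+\||f|^2-|g|^2\|_{L^2}^2+\|{\rm sech}(\cdot)(f-g)\|_{L^2}^2 .
\]

The orbital stability theorem for the black soliton in \cite{PP} is conditional. It assumes local well-posedness in $(\Sigma,\cD)$ and conservation of energy, mass, and momentum. The first open problem listed there is the conjecture that \eqref{nls} is locally well-posed in $\cF$. The authors also expected $\cF$ to be invariant under the time evolution.

\subsection{Motivations}

The local theory of quasilinear Schr\"odinger equations \cite{FI,KPV,MMT,Pop} requires a bounded and nondegenerate dispersion coefficient. Recent stability results for related models \cite{LQ,NPW} are set in this regime, and the regularized model of \cite{PP2} has a bounded dispersion relation. If the coefficient {\em vanishes}, well-posedness has been proved in spaces adapted to the degeneracy \cite{GHM,HM}. The closest result is that of Harrop-Griffiths and Marzuola \cite{HM}, where the data are analytic and rays need infinite time to reach the degenerate set.

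None of these results applies to a single datum in $\cF$. If $1-|\psi|^2$ behaves like $e^{-\alpha|x|}$, then the dispersion coefficient in \eqref{nls} {\em grows} exponentially, and rays reach infinity in finite time. Moreover, the rate $\alpha$ changes with time. The ratio of the coefficients at two nearby times, or at two nearby solutions, is then unbounded. Thus the decay rates have to be found together with the solution, much like a free boundary.

\subsection{Summary of results}

We construct a local flow on smooth data in $\cF$ with exponential tails. Apart from the compatibility conditions that are necessary for smoothness in time, nothing is assumed. In particular, the data may be large and may have zeros. The unknowns in the tails are $\log(1-|\psi|^2)$ and $\arg\psi$. The motion of the decay rates produces linearly growing coefficients in the energy estimates, and we dominate them by a multiplier of Morawetz type. As in the theory of vacuum boundaries in gas dynamics \cite{CS}, we estimate time derivatives first and recover the spatial behavior from the equation. The proof is closed by the Nash--Moser theorem \cite{Ham}, which was applied to nondegenerate quasilinear Schr\"odinger equations in \cite{Pop}.

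Next we show that these solutions are unique in the energy class, with no assumption on the tails of the competing solution. We use a relative energy in hydrodynamic variables, in the spirit of \cite{GLT}. It obeys only a logarithmic inequality, which suffices as in the theorem of Yudovich \cite{Yud}.

Finally, we show that $\cF$ is not invariant, and that the lifespan in $\cF$ is not bounded below on any open subset of $\Sigma\cap\cF$. The singular solutions are built backward from a flat profile, an idea used for a semilinear Schr\"odinger equation in \cite{CMZ}. The conjecture of \cite{PP} therefore holds for smooth data, in a topology that sees the tails. It fails in $(\Sigma\cap\cF,\cD)$ if well-posedness includes, as usual, a locally uniform existence time.

\subsection{Organization of the manuscript}

Section \ref{sec-classes} introduces the classes of solutions, and Section \ref{sec-results} states the theorems. The linearized equation is solved in Section \ref{sec-linear}. Sections \ref{sec-existence}, \ref{sec-unique}, and \ref{sec-break} treat existence, uniqueness, and breakdown. Section \ref{sec-conclusion} lists open questions. Appendix \ref{app-tame} recalls the Nash--Moser theorem, and Appendix \ref{app-data} constructs admissible data.

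\section{Classes of solutions and conserved quantities}\label{sec-classes}

We write $z\cdot z':=\Re(z\bar z')$ and $\langle f,g\rangle:=\int_\R f\cdot g\,dx$. With a function $\psi$ we associate
\[
\rho:=|\psi|^2,\quad n:=1-\rho,\quad \ell:=\log n,\quad \theta:=\arg\psi,\quad J:=\Im(\bar\psi\psi_x),\quad \cE(\psi):=in\psi_t+\psi_{xx}.
\]
Where $0<|\psi|<1$, we have $\bar\psi\,\cE(\psi)=-\frac n2\cP_1+i\cP_2$ with
\begin{equation}\label{polar}
\cP_1=\ell_{xx}+\ell_x^2+2\rho\theta_t+\frac{n\ell_x^2}{2\rho}+\frac{2\rho\theta_x^2}{n},\qquad
\cP_2=(\rho\theta_x)_x-\frac12n^2\ell_t .
\end{equation}
In this region, \eqref{nls} is equivalent to
\begin{equation}\label{hydro}
(n^2)_t=4(\rho\theta_x)_x,\qquad \theta_t=-\mu_x-(2-3n)\mu^2-\frac{\theta_x^2}{n},\qquad \mu:=\frac{n_x}{2n\rho}.
\end{equation}
The symbol $\cO_\sigma$ stands for a smooth function which is $O(e^{-\sigma|x|})$ at infinity together with each of its derivatives, uniformly in $t$.

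\begin{definition}
Let $\mathcal T$ be a compact interval. A function $\psi\in C^\infty(\mathcal T\times\R)$ with $|\psi|<1$ is {\em regular} if
\begin{equation}\label{tails}
\ell=-\alpha_\pm(t)|x|+\gamma_\pm(t)+\cO_\sigma,\qquad \theta=\theta_\pm(t)+\cO_\sigma\qquad\text{as } x\to\pm\infty
\end{equation}
for some $\sigma>0$ and smooth functions $\alpha_\pm>0$, $\gamma_\pm$, $\theta_\pm$. On a general time interval, we require this on every compact subinterval.
\end{definition}

This is a precise form of the asymptotics under which the conservation laws were computed in \cite{PP}. For $\psi_0\in C^\infty(\R)\cap\cF$, the equation $\psi_t=i\psi_{xx}/n$ determines a formal Taylor series in $t$. Let $\psi_k$, $\ell_k$, $\theta_k$ be the resulting formal $k$-th time derivatives at $t=0$.

\begin{definition}
The datum $\psi_0$ is {\em admissible} if there is $\sigma>0$ such that, for every $k\ge0$,
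\begin{equation}\label{adm}
\ell_k=-\alpha_k^\pm|x|+\gamma_k^\pm+\cO_\sigma,\qquad \theta_k=\theta_k^\pm+\cO_\sigma\qquad\text{as } x\to\pm\infty,
\end{equation}
with real constants $\alpha_k^\pm,\gamma_k^\pm,\theta_k^\pm$ and $\alpha_0^\pm>0$.
\end{definition}

Every time slice of a regular solution is admissible. A sequence of admissible data {\em converges} if it converges in $C^\infty_{\rm loc}$, all constants in \eqref{adm} converge, and all derivatives of the remainders converge uniformly near infinity with a common weight $e^{\sigma|x|}$. Convergence of regular functions is defined from \eqref{tails} in the same way, with all time derivatives and uniformly in $t$. The following lemma is proved in Appendix \ref{app-data}.

\begin{lemma}\label{lem-data}
{\rm(a)} A function in $C^\infty(\R)\cap\cF$ is admissible if, near each of $\pm\infty$, it is a translated, dilated, and rotated soliton profile $U_c$. The parameters at the two ends may differ.

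{\rm(b)} Admissible data are dense in $(\Sigma\cap\cF,\cD)$.

{\rm(c)} Any real sequences $(\alpha_k^\pm)$, $(\gamma_k^\pm)$ with $\alpha_0^\pm>0$ occur for some admissible datum.
\end{lemma}

The energy, mass, and momentum of \cite{PP} are
\[
E(\psi)=\int_\R|\psi_x|^2dx,\qquad M(\psi)=\int_\R n^2dx,\qquad P(\psi)=\theta_+-\theta_--\int_\R(2-\rho)J\,dx .
\]
Smooth solutions satisfy $(|\psi_x|^2)_t=2(\psi_x\cdot\psi_t)_x$,
\begin{equation}\label{mass}
(n^2)_t=4J_x,
\end{equation}
and $((2-\rho)J)_t=((2-\rho)\Im(\bar\psi\psi_t)-2|\psi_x|^2)_x$. Hence regular solutions conserve $E$, $M$, and $P$. The equations $\cP_1=\cP_2=0$ also give, in the tails,
\begin{equation}\label{phase}
\theta_\pm'=-\frac12\alpha_\pm^2,\qquad \rho\theta_x=-\frac12\int_x^{\pm\infty}n^2\ell_t\,dx' .
\end{equation}
Thus $\theta-\theta_\pm$ decays, with all derivatives, at any rate below $2\alpha_\pm$. For admissible data, the same holds for every coefficient of the formal series.

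\begin{definition}
A continuous function $\psi$ on $[0,T]\times\R$ is an {\em energy solution} if
\begin{itemize}
\item $n\in C([0,T],L^2)$ and $E(\psi(t))\le E(\psi(0))<\infty$ for all $t$;
\item $\psi_t=i\psi_{xx}/n$ holds in distributions on the open set $\{|\psi|<1\}$;
\item the mass balance \eqref{mass} holds in distributions on $(0,T)\times\R$.
\end{itemize}
\end{definition}

On compact rectangles in $\{|\psi|<1\}$ we have $1/n\in L^\infty_tH^1$, so the equation makes sense and $\psi_t\in L^\infty_tH^{-1}$. By mollification in $t$, the chain rule holds there for $\int F(t,x,\psi)\,dx$ if $F$ is smooth and compactly supported in $x$. In particular, \eqref{hydro} holds weakly where $0<|\psi|<1$, and \eqref{mass} is automatic if $|\psi|<1$ everywhere. Every energy-conserving solution in $C([0,T],\Sigma\cap\cF)$ is therefore an energy solution, and so is every regular solution.

\section{Main results}\label{sec-results}

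The first result (Sections \ref{sec-linear} and \ref{sec-existence}) is local well-posedness.

\begin{theorem}\label{th-lwp}
For every admissible $\psi_0$, equation \eqref{nls} has a unique maximal regular solution with $\psi(0)=\psi_0$. It is defined on an open interval $\mathcal T_{\max}\ni0$ and conserves $E$, $M$, and $P$. Let admissible data $\psi_0^{(m)}$ converge to $\psi_0$, and let $\mathcal T\subset\mathcal T_{\max}$ be a compact interval. Then the corresponding solutions exist on $\mathcal T$ for large $m$ and converge there to $\psi$ as regular functions.
\end{theorem}

\begin{remark}
The theorem covers every smooth compactly supported perturbation of a soliton that lies in $\cF$. The lifespan tends to infinity as the perturbation tends to zero in $C_c^\infty(\R)$. By Lemma \ref{lem-data}{\rm(c)}, there are solutions with $\alpha_\pm'(0)\ne0$. For them, $1-|\psi(t)|^2$ is not comparable to any fixed weight.
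\end{remark}

The second result (Section \ref{sec-unique}) shows that the tails \eqref{tails} are forced by the data and are not an additional boundary condition.

\begin{theorem}\label{th-unique}
Let $\phi$ be a regular solution on $[0,T]$. There are $\delta,C>0$ such that every energy solution $\psi$ on $[0,T]$ with $\cD(\psi(0),\phi(0))\le\delta$ satisfies
\[
\cD(\psi(t),\phi(t))\le C\,\cD(\psi(0),\phi(0))^{\exp(-Ct)},\qquad 0\le t\le T.
\]
In particular, $\psi=\phi$ if $\psi(0)=\phi(0)$.
\end{theorem}

The third result (Section \ref{sec-break}) describes solutions that leave $\cF$.

\begin{theorem}\label{th-break}
Let $f$ be admissible, for example $f=\varphi$. Let $k\ge1$ be an integer, $p:=k+2$, and $\eps>0$. There exist $T_*\in(0,\eps)$, $x_0\in\R$, $a>0$, and a regular solution $\psi$ on $[0,T_*)$ such that
\begin{equation}\label{close}
\|\psi(0)-f\|_{L^\infty}+\|\psi_x(0)-f'\|_{H^k}+\||\psi(0)|^2-|f|^2\|_{L^2}<\eps,
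\end{equation}
$\psi$ extends to an element of $C([0,T_*],\Sigma)$, and
\begin{equation}\label{profile}
1-|\psi(t,x)|^2=(a+o(1))\sqrt{T_*-t+(x-x_0)^{2p}}\qquad\text{as } (t,x)\to(T_*,x_0).
\end{equation}
No energy solution with the datum $\psi(0)$ stays in $\cF$ on $[0,\eps]$. No energy solution continues $\psi$ past $T_*$ with $\psi_x$ and $\psi_{xx}$ continuous near $(T_*,x_0)$, even if $|\psi|\ge1$ is allowed.
\end{theorem}

\begin{remark}
By Lemma \ref{lem-data}{\rm(b)}, the data that leave $\cF$ before any given positive time are dense in $\Sigma\cap\cF$. This does not contradict the energetic stability proved in \cite{PP}, because the singularity forms far in the tail and carries little energy. Nor does it exclude a weak continuation with $|\psi|\le1$.
\end{remark}

\section{The linearized equation}\label{sec-linear}

Theorems \ref{th-lwp} and \ref{th-break} are both obtained by correcting an approximate solution, so we develop one linear theory for both. A function is {\em flat} if all its time derivatives, including the zeroth, vanish at $t=0$. For a Banach space $B$, let $C^\infty(B):=C^\infty([0,T],B)$ with the norms $|U|_k:=\max_{j\le k}\sup_t\|\partial_t^jU\|_B$. Let $\Cf(B)$ be the subspace of flat functions. The facts (T1)--(T4) on tame maps are stated in Appendix \ref{app-tame}.

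\subsection{Approximate solutions and coordinates}

Given $x_0\in\R$ and an integer $p\ge3$, put
\[
d(t,x):=\min\{1,(t+(x-x_0)^{2p})^{1/(2p)}\},\qquad t\ge0.
\]
Let $S^s$ be the space of germs at $(0,x_0)$ of functions on $\{t\ge0\}$ that are smooth away from this point and satisfy $|\partial_t^j\partial_x^lf|\le C_{j,l}\,d^{s-2pj-l}$ for all $j,l$. Put $S^\infty:=\bigcap_sS^s$.

An {\em approximate solution} is a function $\psi^*$ on $[0,T]\times\R$ of one of two types.
\begin{itemize}
\item[(R)] The function $\psi^*$ is regular, $\cE(\psi^*)$ is flat, and $\theta^*-\theta^*_\pm=\cO_{\kappa_\pm}$ with $\kappa_\pm:=\frac32\alpha^*_\pm(0)$. For this type we set $d\equiv1$ and $p=3$.
\item[(S)] The same holds away from a single point $(0,x_0)$, near which
\[
\psi^*\in S^0,\quad \psi^*_t\in S^{-p},\quad n^*\in S^p,\quad n^*\ge cd^p,\quad n^*_t\ge0,\quad \cE(\psi^*)\in S^\infty .
\]
\end{itemize}
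We take $T\le1$, so that $t\le d^{2p}\le1$. After decreasing $T$ and $\sigma$, we have
\begin{equation}\label{rates}
\alpha^*_\pm(t)+2\sigma<\kappa_\pm<2\alpha^*_\pm(t)-2\sigma,\qquad 0\le t\le T.
\end{equation}
Fix $R\ge1$, with $R>|x_0|+1$ for type (S), such that $n^*\le\frac14$ for $|x|\ge R$. Let $0\le\chi\le1$ be smooth, with $\chi=0$ for $|x|\le R$ and $\chi=1$ for $|x|\ge R+1$.

Let $C^l_\sigma$ be the space of $C^l$ functions whose derivatives of order at most $l$ are $O(e^{-\sigma|x|})$. Define $C^l_\kappa$ likewise, with the rate $\kappa_\pm$ at $\pm\infty$. Adding the span of $\chi1_{\pm x>0}$ gives the spaces $\mathcal C^l_\sigma$ and $\mathcal C^l_\kappa$ of asymptotically constant functions. Adding the span of $x\chi1_{\pm x>0}$ to $\mathcal C^l_\sigma$ gives the space $\mathcal A^l$ of asymptotically affine functions. We work in the real Banach spaces
\[
X:=\mathcal A^3\times\mathcal C^3_\kappa,\qquad Y:=\mathcal C^1_\sigma\times C^1_\kappa .
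\]

For $|x|\ge R$ and $U,\xi\in\R^2$, put
\[
\Psi_\infty(U):=(1-n^*e^{U_1})^{1/2}e^{i(\theta^*+U_2)},\qquad
\cM_\infty(U)\xi:=\frac{-\frac12n^*e^{U_1}\xi_1+i\xi_2}{\overline{\Psi_\infty(U)}} .
\]
Both $\Psi_\infty'(0)$ and $\cM_\infty(0)$ have the form $\xi\mapsto e^{i\theta^*}(-c_1\xi_1+ic_2\xi_2)$ with $c_1,c_2>0$. Extending $\theta^*$ and $\log c_j$ smoothly, we extend them to smooth invertible real-linear maps $\Psi_1(t,x)$ and $\cM_0(t,x)$ on $[0,T]\times\R$. Define
\begin{gather*}
\Psi(U):=\chi\Psi_\infty(U)+(1-\chi)(\psi^*+\Psi_1U),\qquad \cM(U):=\chi\cM_\infty(U)+(1-\chi)\cM_0,\\
\cP(U):=\cM(U)^{-1}\cE(\Psi(U)).
\end{gather*}
Let $\cU$ be the set of $U\in C^\infty(X)$ with $|U|_3<\delta_0$, where $\delta_0$ is small. For type (S) we require in addition that $U$ be flat. In the rest of this section, $n,\ell,\theta,\alpha_\pm$ refer to $\psi=\Psi(U)$ with $U\in\cU$. The rates $\alpha_\pm$ still satisfy \eqref{rates}.

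For $|x|\ge R+1$ we have $(\ell,\theta)=(\ell^*,\theta^*)+U$, and $\cP$ is given by \eqref{polar}. The two inequalities in \eqref{rates} place $\theta_x^2/n$ in $C^1_\sigma$ and $n^2\ell_t$ in $C^1_\kappa$, with room to spare. Hence, on $|x|\ge R$, $\cP$ is a smooth $Y$-valued function of $(t,U,U_t)$ with bounded derivatives. On $|x|\le R$, the difference $\cP(U)-\cP(0)$ is a polynomial in $U,U_t,U_x,U_{xx}$. Its coefficients are smooth for type (R), and their $l$-th time derivatives are $O(t^{-l-1})$ in $C^1$ for type (S). By (T2) and (T3), $\cP:\cU\to C^\infty(Y)$ is smooth tame. It maps flat functions to flat functions.

\subsection{Structure of the linearization}

Put $e:=e^{i\chi\theta}$, $w:=(\chi\theta)_x$, and $D:=\partial_x+iw$. For a variation $\dot U$, define $z=u+iv$ by $\Psi'(U)\dot U=ez$.

\begin{lemma}\label{lem-structure}
The equation $\cP'(U)\dot U=g$ is equivalent to
\begin{equation}\label{lin}
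in(z_t+\beta z)=Az+f,\qquad A:=-D^2+V,\qquad f:=\bar e\cM(U)g,
\end{equation}
where $\beta$ is real and $V$ is a symmetric real-linear map of $\mathbb C$. The following bounds hold uniformly on $\cU$.

{\rm(a)} For $|x|\le R$ we have $w=0$, $\beta=\frac12\ell_t$, and
\[
C^{-1}d^p\le n\le Cd^p,\qquad \ell_t\ge-C,\qquad |\ell_x|\le Cd^{-1},\qquad |\ell_t|+d|\ell_{tx}|\le Cd^{-2p}.
\]
If $b$ is $\partial_t^lV$ or $\partial_t^ln_t$, then $|b|+d|b_x|\le C_l(d^{-p-2pl}+|U|_{l+1})$.

{\rm(b)} For $\pm x\ge R$, the $l$-th time derivatives of
\[
\ell\in\mathcal A^3,\qquad \beta\in\mathcal A^1,\qquad w\in C^2_\sigma,\qquad V-\alpha_\pm^2\Re,\ n\beta,\ n_t\in C^1_\sigma
\]
are bounded in these spaces by $C_l(1+|U|_{l+1})$.
\end{lemma}

\begin{proof}
We have $\cE'(\psi)\zeta=in\zeta_t+\zeta_{xx}-2i(\psi\cdot\zeta)\psi_t$ and
\[
\bar e\cM\cP'\dot U=\bar e\,\cE'(\psi)(ez)-\bar e(\cM'\dot U)\cP .
\]
This is $inz_t+D^2z$ plus a real $2\times2$ matrix acting on $z$. We call the symmetric part of the matrix $-V$ and its antisymmetric part $in\beta$.

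For $|x|\le R$ this gives $\beta=\frac12\ell_t$ and $Vz=-\Im(\bar\psi\psi_t)z+i\psi\psi_t\bar z$. Part (a) is clear for type (R). For type (S) it holds at $U=0$ by assumption. It persists on $\cU$ because $\|\partial_t^jU(t)\|_X\le t^i|U|_{i+j}$ for flat $U$.

For $|x|\ge R+1$ the variation of $n$ is $-2|\psi|u$, and we find $\beta=\frac12\ell_t$ and
\[
Vz=(\cP_1-2\rho\theta_t)u+n\theta_tz-\frac i2n_t\bar z+\frac1\rho\Big(\frac n2\cP_1-i\cP_2\Big)\bar z .
\]
By \eqref{polar}, $\cP_1-2\rho\theta_t-\alpha_\pm^2\in C^1_\sigma$. All quantities in (b) are thus smooth functions of $(t,U,U_t)$ with values in the stated spaces, and (T2) applies.
\end{proof}

\subsection{The energy estimate}

Let $\cV$ be the real Hilbert space of $z\in H^1_{\rm loc}(\R)$ with $z_x,u\in L^2(\R)$. We use the time-dependent norms
\begin{align*}
\|z\|^2&:=\int_\R(|z_x|^2+u^2)\,dx+\int_{-R}^Rd^{-p}|z|^2dx,& \|z\|_+^2&:=\|z\|^2+t\int_\R|x|(|z_x|^2+u^2)\,dx,\\
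\|f\|_*^2&:=\int_\R\big((\Re f)^2+e^{\sigma|x|}(\Im f)^2\big)dx,& \|f\|_{*+}^2&:=\|f\|_*^2+t\int_\R|x|(\Re f)^2dx .
\end{align*}
The norm of $\cV$ is $\|\cdot\|$ with $d$ replaced by $1$. Note that
\begin{equation}\label{growth}
|z(x)|\le C(1+|x|)^{1/2}\|z\|,\qquad |\langle f,z\rangle|\le C\|f\|_*\|z\|.
\end{equation}
We call $z\in\Cf(\cV)$ {\em localized} if $u$ and $z_x$ belong to $C^\infty(e^{-\sigma|x|/4}H^1)$. A localized function has limits at $\pm\infty$, which need not vanish.

Each time derivative of \eqref{lin} adds $\ell_t$ to $\beta$, so we put $\beta_k:=\beta+k\ell_t$. This coefficient grows linearly in $x$ and has no sign at infinity. We also allow a viscosity $\eps\in[0,1]$.

\begin{lemma}\label{lem-energy}
There is an integer $N_0\ge1$, independent of $k$, with the following property. Let $z$ be a localized solution of
\begin{equation}\label{lin-k}
(i-\eps)n(z_t+\beta_kz-h)=Az+f,
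\end{equation}
where $h$ is supported in $|x|\le R$. Then there is a function $\cI(t)$ with $C^{-1}\|z\|^2\le\cI\le C(\|z\|^2+\|f\|_*^2)$ and
\begin{equation}\label{energy}
t\cI'+c\|z\|_+^2\le(N_0+C_kt^{1/12})\cI+C_k\Phi^2,\qquad \Phi:=\|f\|_{*+}+t\|f_t\|_*+t\|h\|.
\end{equation}
The constants do not depend on $\eps$ or on $U\in\cU$.
\end{lemma}

\begin{proof}
Constants without the subscript $k$ are independent of $k$. Let $Q(z,z'):=\int(Dz\cdot Dz'+Vz\cdot z')\,dx$ and $y:=z_t+\beta_kz-h$. The equation reads $iny=Az+f+\eps ny$.

{\em Step 1. The energy.} Let $\varpi:=\chi_0/n$, where $0\le\chi_0\in C_c^\infty(\R)$ equals a large constant on a large interval. Put
\[
\mathfrak e:=|Dz|^2+Vz\cdot z+\varpi|z|^2,\qquad Q^\varpi(z,z'):=Q(z,z')+\langle\varpi z,z'\rangle.
\]
By Lemma \ref{lem-structure}, $\mathfrak e$ is comparable to $|z_x|^2+d^{-p}|z|^2$ for $|x|\le R$, and
\begin{equation}\label{density}
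\mathfrak e\ge c(|z_x|^2+u^2)+(\chi_0-Ce^{-\sigma|x|})|z|^2\qquad\text{for } |x|\ge R.
\end{equation}
By \eqref{growth}, we can fix $\chi_0$ so that $Q^\varpi(z,z)$ is comparable to $\|z\|^2$. Pairing the equation with $y$ and with $i\varpi z/n$ gives
\[
Q^\varpi(z,y)+\langle f,y\rangle+\eps\langle ny,y\rangle=Q(z,i\varpi z/n)+\langle f+\eps ny,i\varpi z/n\rangle .
\]
Since $Dz\cdot iDz=0$,
\[
Q(z,i\varpi z/n)=\int\Big[\Big(\frac\varpi n\Big)_xDz\cdot iz+\frac\varpi nVz\cdot iz\Big]dx .
\]
We have $d^{-2p}\le t^{-1}$ and $d^{-1}\le d^{-p/2}$, so this integral is at most $Ct^{-1}\|z\|^2$. The same bound holds for $\int\varpi^2n^{-1}|z|^2dx$ and for the terms in which $\partial_t$ falls on the coefficients of $Q^\varpi$. Writing $\langle f,z_t\rangle=\frac d{dt}\langle f,z\rangle-\langle f_t,z\rangle$, we obtain
\begin{equation}\label{step1}
\frac d{dt}\Big[\frac12Q^\varpi(z,z)+\langle f,z\rangle\Big]+Q^\varpi(z,\beta_kz)+\frac\eps2\langle ny,y\rangle\le\frac Ct\|z\|^2+\frac{C_k}t\Phi(\|z\|_++\Phi).
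\end{equation}

{\em Step 2. The multiplier.} Let $G(x)$ be smooth, with $|G|\le|x|$, $G=-x$ near infinity, and $G=0$ on an interval $[-R_k,R_k]$ containing the support of $\chi_0$. Put
\[
H:=G_x+\ell_xG,\qquad \Gamma:=GD+\tfrac12H.
\]
Near $\pm\infty$ we have $H=\alpha_\pm|x|-1$, up to a term in $C^2_{\sigma/2}$. The operator $n\Gamma=nGD+\frac12(nG)_x$ is skew-symmetric and commutes with $i$. Its coefficients and their time derivatives decay exponentially. Hence, by \eqref{growth},
\[
\langle iny,\Gamma z\rangle=\frac12\frac d{dt}\langle iz,nGDz\rangle+O_k(\|z\|^2).
\]
Integration by parts and Lemma \ref{lem-structure}(b) give
\[
\langle Az,GDz\rangle=\frac12\int G_x(|Dz|^2-\alpha_\pm^2u^2)\,dx+O_k(\|z\|^2)=O_k(\|z\|^2).
\]
Therefore, pairing the equation with $\Gamma z$ yields
\begin{equation}\label{step2}
-\frac d{dt}\langle iz,nGDz\rangle+Q^\varpi(z,Hz)\le C_k\Big(\|z\|^2+t^{-1}\Phi\|z\|_++\eps\langle ny,y\rangle^{1/2}\|z\|\Big).
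\end{equation}

{\em Step 3. Positivity.} Choose $\Lambda=\Lambda_k>0$ so large that $b:=\beta_k+\Lambda H$ behaves like $b_\pm|x|$ at $\pm\infty$ with $b_\pm\ge1$. This choice does not depend on $R_k$. We have
\[
Q^\varpi(z,bz)=\int b\,\mathfrak e\,dx+\int b_x\,z\cdot z_x\,dx .
\]
On $|x|\le R$ we use $\mathfrak e\ge0$ and the bounds
\[
b\ge-Ct^{-1}-C_k,\qquad |b_x|\le C_kd^{-2p-1}\le C_kt^{-11/12}d^{-p/2}.
\]
The first follows from $\ell_t\ge-C$, and the second from $p\ge3$. On $x\ge R$, the difference $b_x-b_+$ decays exponentially, and
\[
\int_R^\infty b_+\,z\cdot z_x\,dx=\frac{b_+}2\big(|z(+\infty)|^2-|z(R)|^2\big)\ge-C_k\|z\|^2 .
\]
The value $z(+\infty)$ is not controlled by $\|z\|$, but it enters with the favorable sign. The same holds on $x\le-R$. Together with \eqref{density}, this gives
\[
Q^\varpi(z,bz)\ge c\int|x|(|z_x|^2+u^2)\,dx-(Ct^{-1}+C_kt^{-11/12})\|z\|^2 .
\]
Finally, set
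\[
\cI:=\tfrac12Q^\varpi(z,z)+\langle f,z\rangle-\Lambda\langle iz,nGDz\rangle+C_1\|f\|_*^2 .
\]
For large $R_k$ the third term is a small multiple of $\|z\|^2$. For large $C_1$, the function $\cI$ then has the stated bounds. Add $\Lambda$ times \eqref{step2} to \eqref{step1}, multiply by $t$, and apply Young's inequality to obtain \eqref{energy}.
\end{proof}

\subsection{Tame inverse of the linearization}

\begin{lemma}\label{lem-V}
For every $U\in\cU$ and $f\in\Cf(C^1_\sigma)$, equation \eqref{lin} has a unique solution $z\in\Cf(\cV)$. There is $r$, independent of $k$, such that
\begin{equation}\label{tame-z}
|z|_k\le C_k\big(|f|_{k+r}+|U|_{k+r}|f|_r\big),\qquad k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{tame-z} for any solution $z\in\Cf(\cV)$ of
\begin{equation}\label{lin-eps}
(i-\eps)n(z_t+\beta z)=Az+f,
\end{equation}
uniformly in $\eps\in[0,1]$. By \eqref{growth} and the equation, $-u_{xx}+\alpha_\pm^2u$ and $v_{xx}$ belong to $C^\infty(e^{-\sigma|x|/2}L^2)$. Since $\alpha_\pm>4\sigma$ and $u,v_x\in L^2$, the function $z$ is localized. The derivatives $z_j:=\partial_t^jz$ satisfy
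\begin{equation}\label{lin-j}
(i-\eps)n(\partial_tz_j+\beta_jz_j)=Az_j+F_j,\qquad F_j:=\partial_t^jf+\sum_{l=1}^jB_{j,l}z_{j-l},
\end{equation}
where
\[
B_{j,l}:=\binom jl\big[\partial_t^lA-(i-\eps)\partial_t^l(n\beta)\big]-\binom j{l+1}(i-\eps)\partial_t^ln_t .
\]
Let $\chi_1\in C_c^\infty(-R,R)$ equal $1$ near $x_0$ for type (S), and let $\chi_1=0$ for type (R). We apply Lemma \ref{lem-energy} with the source $(1-\chi_1)F_j$ and with $h=\chi_1F_j/((i-\eps)n)$.

By Lemma \ref{lem-structure}, the operator $(1-\chi_1)B_{j,l}$ and its time derivative have norms at most $C_j(1+|U|_{l+2})$, both from $\|\cdot\|$ to $\|\cdot\|_*$ and from $\|\cdot\|_+$ to $\|\cdot\|_{*+}$. Moreover,
\[
t\|\chi_1n^{-1}B_{j,l}\zeta\|\le C_j(t^{-l}+|U|_{l+1})\|\zeta\|,\qquad t\|\chi_1n^{-1}\partial_t^jf\|\le C\|\partial_t^jf\|_{C^1_\sigma}.
\]
Hence $\Phi\le C_j(t\|z_j\|+\Phi_j)$, where
\[
\Phi_j:=\|\partial_t^jf\|_{C^1_\sigma}+\|\partial_t^{j+1}f\|_{C^1_\sigma}+\sum_{l=1}^j(t^{-l}+|U|_{l+3})\|z_{j-l}\|_+ .
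\]
The term $t\|z_j\|$ only changes the constant in front of $t^{1/12}\cI$ in \eqref{energy}. For $N\ge N_0$, we multiply \eqref{energy} by $t^{-N-1}\exp(-12C_jt^{1/12})$ and integrate. Since $z$ and $f$ are flat, we get
\[
\int_0^Tt^{-N-1}\|z_j\|_+^2dt\le C_j\int_0^Tt^{-N-1}\Phi_j^2\,dt .
\]
For $j\le k$, let $Z_{j,k}^2$ be the left-hand side with $N=N_0+2(k-j)$. With $r_0:=N_0+1$,
\[
Z_{j,k}\le C_k|f|_{k+r_0}+C_k\sum_{l=1}^j\big(Z_{j-l,k}+|U|_{l+3}Z_{j-l,k-l}\big).
\]
Induction on $j$ shows that $Z_k:=\sum_{j\le k}Z_{j,k}$ satisfies $Z_k\le C_k(|f|_{k+r_0}+\sum_{l=1}^k|U|_{l+3}Z_{k-l})$. Induction on $k$ and the interpolation inequality \eqref{interp} then give
\[
Z_k\le C_k(|f|_{k+r_0}+|U|_{k+3}|f|_{r_0}).
\]
As $|z|_k\le C_kZ_{k+1}$, this proves \eqref{tame-z} and uniqueness.

For existence, suppose first that $\eps>0$ and that $f=0$ for $t\le t_0$, where $t_0>0$. The coefficients are nonsingular on $[t_0,T]$. We apply Galerkin's method in $\cV$ to \eqref{lin-eps}, with zero data at $t_0$. The mass matrix is invertible because its symmetric part is negative definite. Differentiate the Galerkin system $j$ times and test with $z_{j+1}$. This gives
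\[
\eps\langle nz_{j+1},z_{j+1}\rangle+Q(z_j,z_{j+1})+\frac d{dt}\langle F_j,z_j\rangle=\langle\partial_tF_j,z_j\rangle+\langle(i-\eps)n\beta_jz_j,z_{j+1}\rangle .
\]
The last term and $\langle\varpi z_j,z_{j+1}\rangle$ are each at most $\frac\eps4\langle nz_{j+1},z_{j+1}\rangle+C\|z_j\|^2$, where $C$ may now depend on $\eps,j,t_0,U$. The norm $\|F_j\|_*$ involves only $z_0,\dots,z_{j-1}$, and $\|\partial_tF_j\|_*$ only $z_0,\dots,z_j$. Gronwall's inequality and induction on $j$ bound all $z_j$ in $L^\infty_t\cV$. The limit is a solution of \eqref{lin-eps} in $\Cf(\cV)$.

The uniform bound \eqref{tame-z} lets us take a weak limit as $\eps\to0$. It also lets us remove the restriction on $f$, since functions vanishing near $t=0$ are dense in $\Cf(C^1_\sigma)$.
\end{proof}

\begin{lemma}\label{lem-inverse}
For $U\in\cU$, the map $\cP'(U):\Cf(X)\to\Cf(Y)$ is bijective, and $(U,g)\mapsto\cP'(U)^{-1}g$ is tame.
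\end{lemma}

\begin{proof}
If $\dot U\in\Cf(X)$, then $z\in\Cf(\cV)$. This gives injectivity. Given $g$, let $z$ be the solution from Lemma \ref{lem-V}. We must bound $\dot U=\Psi'(U)^{-1}ez$ in $X$.

On $|x|\le R+2$, equation \eqref{lin} expresses $z_{xx}$ through $z,z_x,z_t,f$, with coefficients that are $C^1$ in $x$. By (T2) and (T3), we obtain tame bounds for $z$ in $H^2$, then in $C^2$, and then in $C^3$.

Consider $x\ge R+1$. The other tail is symmetric. Here $\dot U=(\dot\ell,\dot\theta)$, with $\dot n:=n\dot\ell=-2|\psi|u$ and $\dot\theta=v/|\psi|$. The linearization of \eqref{polar} is
\begin{equation}\label{lin-polar}
(\rho\dot\theta_x-\dot n\theta_x)_x=\frac12(n\dot n)_t+g_2,\qquad \Big(\frac{n^2}\rho\dot\ell_x\Big)_x=\frac{n^2}\rho\,q,
\end{equation}
where
\[
q:=g_1-2\rho\dot\theta_t-\frac{4\rho\theta_x}n\dot\theta_x+\Big(2\theta_t-\frac{\ell_x^2}{2\rho^2}+\frac{2\theta_x^2}{n^2}\Big)\dot n .
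\]
The coefficients in $q$ belong to $\mathcal C^1_\sigma$, because $\theta_x/n\in C^2_\sigma$ by \eqref{rates}. Both $\dot\theta_x$ and $n^2\dot\ell_x=n(\dot n_x-\ell_x\dot n)$ are in $L^2$. No constants therefore appear when we integrate from infinity:
\begin{align}
\rho\dot\theta_x&=\dot n\theta_x-\int_x^\infty\Big[\frac12(n\dot n)_t+g_2\Big]dx',\label{rec-theta}\\
\dot\ell_x(x)&=-\int_0^\infty\frac{\rho(x)}{\rho(x+s)}e^{2\ell(x+s)-2\ell(x)}q(x+s)\,ds .\label{rec-ell}
\end{align}
The kernel in \eqref{rec-ell} is $e^{-2\alpha_+s}(1+O(e^{-\sigma x}))$. Differentiation with respect to $\ell\in\mathcal A^3$ produces powers of $s$ but no growth in $x$. Hence \eqref{rec-ell} defines a bounded operator on $L^\infty$ and on $\mathcal C^0_\sigma$, which depends smoothly on $\ell$ with bounded derivatives.

We start from $\dot n\in L^\infty$. Then \eqref{rec-theta} gives $\dot\theta\in\mathcal C^1_\sigma$, so $q$ is bounded. Now \eqref{rec-ell} gives $\dot\ell_x\in L^\infty$. Thus $\dot\ell=O(x)$, whence $\dot n\in C^0_\sigma$ and $n\dot n\in C^0_\kappa$. A second use of \eqref{rec-theta} and \eqref{rec-ell} gives $\dot\theta\in\mathcal C^1_\kappa$, $q\in\mathcal C^0_\sigma$, and $\dot\ell\in\mathcal A^1$. The second and third derivatives are read off from \eqref{lin-polar}.

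Each of these finitely many steps holds with all time derivatives. It consists of at most one differentiation in $t$ and of operators depending smoothly on $(t,U,U_t)$, so it is tame by (T2). Finally, continuity of the inverse follows from the tame bounds and the identity
\[
\cP'(\tilde U)^{-1}-\cP'(U)^{-1}=\cP'(\tilde U)^{-1}\big(\cP'(U)-\cP'(\tilde U)\big)\cP'(U)^{-1}.\qedhere
\]
\end{proof}

\section{Existence of regular solutions}\label{sec-existence}

\begin{lemma}\label{lem-exact}
Let $\psi^*$ be an approximate solution. For some $\delta>0$, equation \eqref{nls} has a solution $\psi$ on $[0,\delta]$ that satisfies \eqref{tails} there and for which $\psi-\psi^*$ is smooth and flat. It is regular on $[0,\delta]$ for type {\rm(R)} and on $(0,\delta]$ for type {\rm(S)}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-inverse} and (T4), the set $\cP(\cU\cap\Cf(X))$ contains a neighborhood of $\cP(0)$ in $\Cf(Y)$. Let $\eta$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Since $\cP(0)$ is flat, $\eta(t/\delta)\cP(0)\to\cP(0)$ as $\delta\to0$. For small $\delta$ there is thus a flat $U\in\cU$ with $\cP(U)=\eta(t/\delta)\cP(0)$. Then $\psi=\Psi(U)$ solves \eqref{nls} on $[0,\delta]$.

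In the tails, the equations $\cP_1=\cP_2=0$ express $\ell_{xx}$ and $\theta_{xx}$ through first derivatives. Differentiating them in $x$ gives \eqref{tails}. On compact sets, the identity
\[
(\psi-\psi^*)_{xx}=-\cE(\psi^*)-in(\psi-\psi^*)_t-i(n-n^*)\psi^*_t
\]
shows by induction that $\psi-\psi^*\in\Cf(C^l)$ for every $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lwp}]
We use Borel's lemma, which holds for functions with values in a Fr\'echet space. Apply it to the constants and remainders in \eqref{adm}, noting that the remainders of $\theta_k$ are $\cO_{\kappa_\pm}$ by \eqref{phase}. Apply it also to the functions $\psi_k$ on a large compact interval, and join the results by a partition of unity in $x$. For small $T$ this gives an approximate solution of type (R) with the datum $\psi_0$. Lemma \ref{lem-exact} provides a solution for $t\ge0$.

The symmetry $\psi(t)\mapsto\overline{\psi(-t)}$ provides a solution for $t\le0$. The two solutions have the same Taylor series, so they join smoothly. Uniqueness follows from Theorem \ref{th-unique}, whose proof is independent of this section. Since time slices are admissible, the maximal interval is open. The conservation laws were verified in Section \ref{sec-classes}.

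For continuous dependence, it suffices to treat an interval $[0,T]$ on which $\psi^*:=\psi$ satisfies \eqref{rates}. Indeed, a compact interval is covered by finitely many such steps. By \eqref{phase}, $\psi^*$ is of type (R), and $\cP(0)=0$. We take $\sigma$ below the exponent in the convergence of the data.

For large $m$, the formal solution with the datum $\psi_0^{(m)}$ is the image under $\Psi$ of a formal series $\sum_kW_k^{(m)}t^k/k!$. By assumption and \eqref{phase}, $W_k^{(m)}\to0$ in $X$ for each $k$. The Taylor map $C^\infty(X)\to X^{\mathbb N}$ is onto and hence open. There are therefore $W^{(m)}\to0$ in $C^\infty(X)$ with these Taylor coefficients. The functions $\cP(W^{(m)})$ are flat and tend to zero. Consider the map
\[
C^\infty(X)\times\Cf(X)\ni(W,U)\mapsto(W,\cP(W+U)-\cP(W))\in C^\infty(X)\times\Cf(Y)
\]
near the origin. Its derivative is triangular and has a tame inverse by Lemma \ref{lem-inverse}. By (T4), there are flat $U^{(m)}\to0$ with $\cP(W^{(m)}+U^{(m)})=0$. Then $\Psi(W^{(m)}+U^{(m)})$ is the solution with the datum $\psi_0^{(m)}$. Convergence of the higher $x$-derivatives follows from the equation, as in Lemma \ref{lem-exact}.
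\end{proof}

\section{Uniqueness and stability in the energy space}\label{sec-unique}

We prove Theorem \ref{th-unique}. The letters $n,\rho,\theta$ refer to $\psi$. We put $N:=1-|\phi|^2$, $\Theta:=\arg\phi$, $\nu:=n-N$, and $\cD:=\cD(\psi(t),\phi(t))$. By \eqref{tails} and \eqref{phase}, there is $R\ge1$ such that for $|x|\ge R$,
\begin{equation}\label{N-bounds}
\begin{gathered}
N\le\tfrac14,\qquad \Theta_t\le-c,\qquad {\rm sgn}(x)N_x\le-cN,\\
|\partial_t^k\partial_x^lN|\le C_{k,l}|x|^kN,\qquad |\Theta_x|+|\Theta_{tx}|\le CN .
\end{gathered}
\end{equation}
Let $\chi$ be the associated cutoff, as in Section \ref{sec-linear}. Let $K$ be a large compact interval, to be fixed below. We work on a time interval starting at $0$ on which
\begin{equation}\label{boot}
\|\nu\|_{L^\infty(\R)}+\|\psi-\phi\|_{L^\infty(K)}\le\delta_1,
\end{equation}
where $\delta_1$ is so small that $n\ge N/2$ on $K$ and $\rho\ge\frac12$ for $|x|\ge R$. The left-hand side is continuous in $t$, because $n$ is bounded in $H^1$ and continuous in $L^2$. It is small at $t=0$ if $\cD(0)$ is small.

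For $|x|\ge R$, let $\vartheta:=\theta-\Theta$ be the continuous branch that is small at $\pm R$. We have $|\psi-\phi|\le C(1+|x|)^{1/2}\cD$, and $\phi_x$ decays exponentially. Hence $\|\nu_x\|_{L^2}+\|J(\psi)-J(\phi)\|_{L^2}\le C\cD$. Since $J(\psi)-J(\phi)=\rho\vartheta_x-\nu\Theta_x$, we obtain
\begin{equation}\label{nu}
\|\nu\|_{H^1}+\|\vartheta_x\|_{L^2(|x|\ge R)}\le C\cD,\qquad |\vartheta|\le C|x|^{1/2}\cD,
\end{equation}
with constants independent of $K$.

Let $0\le\chi_0\in C_c^\infty(K)$. Define
\begin{gather*}
F_0:=-2(1-\chi)\phi_{xx}\cdot(\psi-\phi)-\chi_0|\psi-\phi|^2,\quad F_1:=\tfrac12\chi\Theta_t(n^2-N^2),\quad F_2:=-\chi NN_t\vartheta,\\
\cR(t):=E(\psi(0))-E(\phi)-\int_\R(F_0+F_1+F_2)\,dx .
\end{gather*}
The relative energy $\cR$ is continuous in $t$.

\begin{lemma}\label{lem-coercive}
One can choose $K$ and $\chi_0$ so that $\cR(t)\ge c\cD(t)^2$ and $\cR(0)\le C\cD(0)^2$.
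\end{lemma}

\begin{proof}
We have $E(\psi)-E(\phi)=\|\psi_x-\phi_x\|_{L^2}^2-2\langle\phi_{xx},\psi-\phi\rangle$. Substitute $\phi_{xx}=-iN\phi_t$, pass to polar form on the support of $\chi$, and use the energy inequality. This gives
\begin{align*}
\cR\ge{}&\|\psi_x-\phi_x\|_{L^2}^2+\int\Big(\chi_0|\psi-\phi|^2-\frac12\chi\Theta_t\nu^2\Big)dx\\
&+\int\chi N\Big[\Theta_t|\psi-\phi|^2+N_t\Big(\vartheta-\frac{|\psi|}{|\phi|}\sin\vartheta\Big)\Big]dx,
\end{align*}
with equality at $t=0$. If $\chi_0\ge1$ on $[-R-1,R+1]$, the first line is at least $c\cD^2$. The expression in square brackets is $O(\nu^2+\vartheta^2)$. By \eqref{nu}, its contribution from $|x|\ge R_1$ is at most $\frac c2\cD^2$ in absolute value for large $R_1$. On $|x|\le R_1$ it is $O(|\psi-\phi|^2)$, and it is absorbed by taking $\chi_0$ large there, with $K:=[-R_1-1,R_1+1]$. The upper bound follows from the same formula.
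\end{proof}

The phase equation in \eqref{hydro} cannot be expanded where $N$ is smaller than $|\nu|$. In that region $F_2$ is of cubic size, so we shall not differentiate it there. The term $F_1$ requires only the mass balance.

\begin{lemma}\label{lem-doubling}
Let $\eps$ be small and $L:=\log(1/\eps)$. If $\cR\le\eps^2$ on $[t_1,t_2]$ and $t_2-t_1\le1/L$, then
\[
|\cR(t_2)-\cR(t_1)|\le C\eps^2L(t_2-t_1)+C\eps^3L^{3/2}.
\]
\end{lemma}

\begin{proof}
On $[t_1,t_2]$ we have $\cD+\|\nu\|_{L^\infty}\le C\eps$. Define $x_\pm>R$ by $N(t_1,\pm x_\pm)=C_2\eps$, where $C_2$ is a large constant. Then $x_\pm\le CL$. Because $|N_t|\le C|x|N$, the function $N$ changes during $[t_1,t_2]$ by a bounded factor for $|x|\le CL$. By \eqref{N-bounds}, we can therefore fix $C_2$ so that, on $[t_1,t_2]$,
\begin{equation}\label{zones}
|\nu|\le N/2\quad\text{for } R\le\pm x\le x_\pm+1,\qquad N\le C\eps e^{-c(|x|-x_\pm)}\quad\text{for } \pm x\ge x_\pm .
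\end{equation}
Let $\eta(x)$ be a cutoff with bounded derivative, equal to $1$ on $[-x_-,x_+]$ and supported in $[-x_--1,x_++1]$. By \eqref{nu} and \eqref{zones}, $|\int(1-\eta)F_2\,dx|\le C\eps^3L^{3/2}$. It remains to prove that
\begin{equation}\label{production}
\Big|\frac d{dt}\int(F_0+F_1+\eta F_2)\,dx\Big|\le C\eps^2L .
\end{equation}
We split the derivative of each term into a linear part and a remainder.

By the chain rule, $\frac d{dt}\int F_0\,dx$ is the integral over $K$ of a function that is smooth in $\psi$ and at most quadratic in $\psi_x$. It vanishes at $\psi=\phi$. It is therefore a linear functional of $\psi-\phi\in H^1(K)$, up to $O(\cD^2)$.

The mass balance may be tested with $\chi\Theta_t$, since $n^2\in L^1$ and $J\in L^2$. This gives
\[
\frac d{dt}\int F_1\,dx=\int\Big[\frac12\chi\Theta_{tt}(2N\nu+\nu^2)-2(\chi\Theta_t)_x\big((1-N)\vartheta_x-\nu\Theta_x-\nu\vartheta_x\big)\Big]dx,
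\]
which is linear in $(\nu,\vartheta)$, up to $O(\cD^2)$.

Put $b:=-\eta\chi NN_t$. On its support $0<|\psi|<1$, and \eqref{hydro} gives
\[
\frac d{dt}\int\eta F_2\,dx=\int\Big(b_t\vartheta+b_x[\mu]-b\big[(2-3n)\mu^2+\theta_x^2/n\big]\Big)dx .
\]
Here square brackets denote the value at $\psi$ minus the value at $\phi$. By \eqref{N-bounds} and \eqref{zones}, each bracket is a linear form in $(\nu,\nu_x,\vartheta_x)$ with coefficients $O(N^{-1})$, plus a remainder $O(N^{-2}(\nu^2+\nu_x^2+\vartheta_x^2))$. Since $|b|+|b_x|\le CLN^2$, the remainders contribute $O(\eps^2L)$. In the linear part we replace $\eta$ by $1$, at the cost
\[
C\sum_\pm\int_{\pm x\ge x_\pm}\Big(x^2N^2|\vartheta|+|x|N(|\nu|+|\nu_x|+|\vartheta_x|)\Big)dx\le C\eps^2L .
\]

We now show that the three linear parts cancel. Put
\[
\zeta:=(1-\chi)(\psi-\phi)+\chi\phi\Big(-\frac\nu{2|\phi|^2}+i\vartheta\Big).
\]
For $|x|\ge R+1$ we have $\nu=-2\phi\cdot\zeta$ and $\vartheta=\Im(\zeta/\phi)$. On $K$, these identities (where defined) and $\psi-\phi=\zeta$ hold up to $O(\cD^2)$ in $H^1$. The sum of the linear parts is thus $\mathcal L(\zeta)+O(\cD^2)$, where $\mathcal L$ is the first variation at $\phi$ of the expression for $\frac d{dt}\int F\,dx$, with $F=F_0+F_1+F_2$. The gradient of $F$ with respect to $\psi$ at $\psi=\phi$ is $-2\phi_{xx}$. Hence, for $\zeta\in C_c^\infty(\R)$,
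\[
\mathcal L(\zeta)=-2\langle\phi_{txx},\zeta\rangle-2\Big\langle\phi_{xx},\frac{i\zeta_{xx}+2(\phi\cdot\zeta)\phi_t}N\Big\rangle=-2\langle\phi_{txx},\zeta\rangle+2\langle\phi_t,\zeta_{xx}\rangle=0 .
\]
By the formulas above, $\mathcal L$ is an integral of $\zeta$ and $\zeta_x$ against exponentially decaying functions. By approximation, it also vanishes on our $\zeta$. This proves \eqref{production}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-unique}]
Apply Lemma \ref{lem-doubling} with $\eps=2^{-j}$. There are $c>0$ and $j_0$ such that, for $j\ge j_0$, the function $\cR$ needs a time at least $c/j$ to grow from $4^{-j-1}$ to $4^{-j}$. If $\cR(0)\le4^{-m}$ and $j_0\le j\le m$, then $\cR(t)\le4^{-j}$ for $t\le c\log(m/j)$. For small $\delta$ we may take $m\ge j_0e^{T/c}$ and $j=\lfloor me^{-t/c}\rfloor$. Choosing $m$ as large as possible gives
\[
\cR(t)\le16\,\cR(0)^{\exp(-t/c)} .
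\]
By Lemma \ref{lem-coercive}, this is the desired estimate as long as \eqref{boot} holds. The left-hand side of \eqref{boot} is at most $C\cD$. For small $\delta$ it stays below $\delta_1/2$, so \eqref{boot} holds on all of $[0,T]$.
\end{proof}

\section{Finite-time breakdown}\label{sec-break}

We construct a solution that starts from $|\psi|=1$ at one point, and then reverse time. In the next two lemmas $x_0=0$. Note that $S^sS^{s'}\subset S^{s+s'}$, and that $\partial_x$ and $\partial_t$ lower the order by $1$ and $2p$, respectively.

\begin{lemma}\label{lem-integrate}
Let $s>0$ be noninteger and $f\in S^{s-2p}$. There is $g\in S^s$ with $g_t=f$.
\end{lemma}

\begin{proof}
Put $g_0(t,x):=-\int_t^{t_0}f(\tau,x)\,d\tau$ with a small $t_0>0$. Then
\[
|\partial_x^lg_0|\le C\int_t^{t_0}(\tau+x^{2p})^{\frac{s-l}{2p}-1}d\tau .
\]
For $l>s$ this is at most $Cd^{s-l}$. For $l<s$, dominated convergence shows that $\partial_x^lg_0$ is continuous at the origin. Let $g:=g_0-\sum_{l<s}\partial_x^lg_0(0,0)x^l/l!$. Then $|\partial_x^lg(t,0)|\le Ct^{(s-l)/(2p)}$ for $l<s$. Integration in $x$ and descending induction on $l$ give $|\partial_x^lg|\le Cd^{s-l}$. All other derivatives of $g$ are derivatives of $f$.
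\end{proof}

\begin{lemma}\label{lem-profile}
Let $p\ge3$ and $a>0$. There is a germ $\psi^\circ\in e^{ia^2x^2/8}+S^p$ with $\cE(\psi^\circ)\in S^\infty$ and $n^\circ=\sqrt m$, where $m\in a^2(t+x^{2p})+S^{3p-3/2}$.
\end{lemma}

\begin{proof}
We use the unknowns $m=n^2$ and $\theta$. The residuals of \eqref{hydro} are
\[
r_1:=m_t-4\theta_{xx}+4(n\theta_x)_x,\qquad r_2:=\theta_t+\mu_x+(2-3n)\mu^2+\theta_x^2/n .
\]
Start from $m=a^2d^{2p}$ and $\theta=a^2x^2/8$. Then $r_1\in S^p$ and $r_2\in S^{-2}+S^{2-p}$. Since $p\ge3$, the inclusions
\begin{equation}\label{residuals}
r_1\in S^s,\qquad r_2\in S^{s+2-2p}
\end{equation}
hold with $s=p-\frac32$.

Assume \eqref{residuals} for some half-integer $s\ge p-\frac32$. By Lemma \ref{lem-integrate}, there are $\tilde\theta\in S^{s+2}$ and $\tilde m\in S^{s+2p}$ with
\[
\tilde\theta_t=-r_2,\qquad \tilde m_t=-r_1+4\tilde\theta_{xx}.
\]
Add these corrections to $\theta$ and $m$. The relations $n^{\pm1}\in S^{\pm p}$, $\mu\in S^{-1}$, and $\theta_x\in S^1$ are preserved. The changes in $n$, $\mu$, and $\theta_x$ lie in $S^{s+p}$, $S^{s-1}$, and $S^{s+1}$. Hence the new residuals satisfy $r_1\in S^{s+p}$ and $r_2\in S^{s-2}+S^{s+2-p}$. This implies \eqref{residuals} with $s+1$ in place of $s$.

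We sum all corrections asymptotically, after cutting them off to $\{d\le\delta_s\}$ with $\delta_s\to0$ sufficiently fast. The resulting $m$ and $\theta\in a^2x^2/8+S^{p+1/2}$ have residuals in $S^\infty$. The germ $\psi^\circ:=(1-\sqrt m)^{1/2}e^{i\theta}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-break}]
After a constant rotation, we may assume that $f\to1$ at $+\infty$. The conjugate $\bar f$ is admissible.

{\em Step 1. The singular datum.} Let $0\le\eta\le1$ be a cutoff supported in $(-1,1)$ and equal to $1$ near $0$. With $y:=x-x_0$ and $0<a<1$, put
\[
g:=(1-\eta(y))\bar f+\eta(y)(1-ay^{2p})e^{ia^2y^2/8},\qquad \psi_0^*:=g+\eta(y/\delta)\big(\psi^\circ(0,y)-g\big).
\]
For large $x_0$ and small $a$, the difference $g-\bar f$ is small in $C^{p-1}$. We fix such $x_0$ and $a$. The $l$-th derivative of $\psi^\circ(0,y)-g$ is $O(|y|^{p-l})$, so $\psi_0^*\to g$ in $C^{p-1}$ as $\delta\to0$. Thus $\psi_0^*-\bar f$ is supported in $|y|<1$ and is as small as we wish in $C^{p-1}=C^{k+1}$. By convexity of the unit disc, $|\psi_0^*|<1$ for $x\ne x_0$.

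{\em Step 2. The approximate solution.} The formal time derivatives $\psi_j^*$ of $\psi_0^*$ are defined for $x\ne x_0$. Near $x_0$ we have $\psi_0^*=\psi^\circ(0,y)$ and $\psi^\circ_t-i\psi^\circ_{xx}/n^\circ\in S^\infty$. All derivatives of $\psi^\circ$ and $1/n^\circ$ grow at most like powers of $1/d$. By induction on $j$, the differences $\psi_j^*-\partial_t^j\psi^\circ(0,y)$ therefore vanish to infinite order at $x_0$.

Borel's lemma gives a smooth function $h$ whose time derivatives at $t=0$ are these differences. Then $h\in S^\infty$, and $\cE(\psi^\circ+h)$ is flat and belongs to $S^\infty$. Away from $x_0$ we use the construction in the proof of Theorem \ref{th-lwp}. A partition of unity in $x$ joins the two functions, which have the same Taylor series on the overlap. Since $m_t=a^2+o(1)$, the result is an approximate solution $\psi^*$ of type (S).

{\em Step 3. The exact solution.} Let $\tilde\psi$ be the solution from Lemma \ref{lem-exact}. As $t\to0$, it converges to $\psi_0^*$ in $C^{p-1}_{\rm loc}$, and its tails satisfy \eqref{tails} up to $t=0$. For small $T_*$, the solution $\psi(t):=\overline{\tilde\psi(T_*-t)}$ therefore belongs to $C([0,T_*],\Sigma)$ and satisfies \eqref{close}. The asymptotics \eqref{profile} follow from Lemma \ref{lem-profile}, because $\tilde\psi-\psi^\circ\in S^\infty$.

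By Theorem \ref{th-unique} and continuity, every energy solution with the datum $\psi(0)$ agrees with $\psi$ up to time $T_*$. It is therefore not in $\cF$ at that time. Moreover, $\psi_{xx}$ is continuous up to $T_*$, and \eqref{mass} gives $4J_x(T_*,x_0)=-a^2$. If a continuation had $J_x$ continuous near $(T_*,x_0)$, then \eqref{mass} would force $n^2(t,x_0)<0$ just after $T_*$. This is impossible.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

The model \eqref{nls} has a local flow on a dense class of smooth data in $\cF$, and the decay rates of the tails are among its dynamical variables. No other energy solution starts from these data. The flow can nevertheless reach the unit intensity, arbitrarily fast and arbitrarily close to the black soliton. The following questions are not answered here.

\medskip

{\bf 1.} Theorem \ref{th-lwp} uses infinitely many compatibility conditions. What is the least number needed for existence and uniqueness?

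\medskip

{\bf 2.} The singular data of Theorem \ref{th-break} are dense, but we do not show that the singularity is stable. Is a generic regular solution global? Is every solution global that starts near the black soliton in the topology of admissible data?

\medskip

{\bf 3.} The linearization at the black soliton has a discrete imaginary spectrum \cite{PP}. Do its eigenmodes continue to regular solutions that are periodic in time up to a phase? Such solutions would rule out asymptotic stability.

\appendix

\section{Tame maps and the Nash--Moser theorem}\label{app-tame}

We follow the terminology of \cite{Ham}. A continuous map is {\em tame} if it locally satisfies $|\cP(U)|_k\le C_k(1+|U|_{k+r})$ for all $k$, with $r$ independent of $k$. It is {\em smooth tame} if it is smooth and all its derivatives are tame. The Landau--Kolmogorov inequalities hold for functions with values in a Banach space. They give, for $0\le l\le k$,
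\begin{equation}\label{interp}
|U|_{l+r}|f|_{k-l+r'}\le C\big(|U|_{k+r}|f|_{r'}+|U|_r|f|_{k+r'}\big).
\end{equation}

\smallskip

{\bf (T1)} {\em For a Banach space $B$, the spaces $C^\infty(B)$ and $\Cf(B)$ are tame.} Indeed, the dyadic Fourier decomposition realizes the smooth periodic $B$-valued functions as a tame direct summand of a space of exponentially decreasing sequences. Seeley's extension operator \cite{Seeley} realizes $C^\infty(B)$ as a tame direct summand of the periodic functions. Finally, $\Cf(B)$ is the kernel of the restriction from $[-T,T]$ to $[-T,0]$, and Seeley's operator is a tame right inverse of this restriction.

\smallskip

{\bf (T2)} {\em Let $\Phi$ be a smooth map between Banach spaces, with all derivatives bounded on bounded subsets of its domain. Then $U\mapsto\Phi(t,U,U_t)$ is smooth tame, with $r=1$.} This follows from the chain rule and \eqref{interp}.

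\smallskip

{\bf (T3)} {\em Let $b(t)$ be bounded operators with $\|\partial_t^lb\|\le C_lt^{-l-r}$ for all $l$ and some integer $r$. Then multiplication by $b$ is tame on flat functions.} This follows from the Leibniz rule and the bound $\|\partial_t^jU(t)\|\le t^i|U|_{i+j}$.

\smallskip

{\bf (T4)} \cite[Theorems II.3.1.1 and III.1.1.1] {\em Let $\cP$ be a smooth tame map from an open subset of a tame space to a tame space. Suppose that $\cP'(U)$ is bijective for every $U$, and that $(U,g)\mapsto\cP'(U)^{-1}g$ is tame. Then $\cP$ is locally invertible, and its local inverses are smooth tame.}

\section{Proof of Lemma \ref{lem-data}}\label{app-data}

Formal time derivatives are local in $x$. Admissibility is therefore a condition on each of the two tails separately.

\smallskip

(a) By \cite{PP}, the profile $U_c$ satisfies $\ell_x^2=4-4n-c^2n^2$ and $\rho\theta_x=-\frac c2n^2$, with $n\to0$ at infinity. Hence the solitons are regular solutions. So are their images under translations, rotations, and the scaling $\psi(\omega^2t,\omega x)$. Their tails thus satisfy \eqref{adm}.

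\smallskip

(b) Let $f\in\Sigma\cap\cF$. For $x\ge L$, replace $f$ by $e^{i\arg f(L)}\tanh(x-L+b)$, where $\tanh b=|f(L)|$. Do the same for $x\le-L$. As $L\to\infty$ we have $b\to\infty$, so the new function converges to $f$ in the distance $\cD$. A mollification on a compact interval makes it smooth, keeps it in $\cF$, and leaves the far tails unchanged. Now apply (a).

\smallskip

(c) Consider the right tail. By Borel's lemma, choose smooth functions $\alpha>0$ and $\gamma$ with the prescribed derivatives at $t=0$, and let $\theta_+'=-\alpha^2/2$. We solve $\cP_1=\cP_2=0$ by formal series
\[
\ell=-\alpha x+\gamma+\sum_{j\ge1}p_je^{-j\alpha x},\qquad \theta=\theta_++\sum_{j\ge2}q_je^{-j\alpha x},
\]
where $p_j,q_j$ are polynomials in $x$ with coefficients smooth in $t$. At the order $e^{-j\alpha x}$, the equation $\cP_2=0$ prescribes $\partial_x^2(q_je^{-j\alpha x})$ in terms of coefficients of lower index. The equation $\cP_1=0$ then prescribes $(\partial_x^2-2\alpha\partial_x)(p_je^{-j\alpha x})$. Both operators are invertible on polynomials times $e^{-j\alpha x}$, because $j^2\alpha^2$ and $j(j+2)\alpha^2$ are nonzero.

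An asymptotic sum of these series satisfies \eqref{tails}. It solves the equations up to errors that are $\cO_\sigma$ for every $\sigma$. By induction, its time derivatives at $t=0$ differ from the formal time derivatives of its initial value by terms of the same kind. This initial value thus satisfies \eqref{adm} with the prescribed constants. We treat the left tail in the same way and join the two tails smoothly inside the open unit disc. \qed

\end{document}
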